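# Convergence of adaptive smoothed particle hydrodynamics to the free-boundary Euler–Poisson equations via the relative entropy method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smoothed particle hydrodynamics with density-dependent smoothing lengths converges to classical solutions of the three-dimensional Euler–Poisson equations with a physical vacuum boundary. The result holds on every compact interval of existence of the solution, for adiabatic exponents $6/5\le\gamma<2$, and for all $\gamma>1$ in the absence of gravity. It covers the Gaussian kernel and a class containing compactly supported kernels. The number of neighbours may tend to infinity arbitrarily slowly. The proof combines a minimum principle for the implicitly defined particle energy with a relative entropy estimate, Sobolev interpolation and a continuation argument.

## 1. Introduction

We consider a finite mass of ideal gas in $\mathbb R^3$, surrounded by vacuum and subject to its own gravity. In the moving region $\Omega(t)=\{\rho(t,\cdot)>0\}$ it obeys the Euler–Poisson equations
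$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
D_tu+\rho^{-1}\nabla p+\nabla\Phi=0,\\
D_tk=0,
\end{cases}
\qquad p=(k\rho)^\gamma,\qquad \Phi=\Phi[\rho]:=-\frac G{|x|}*\rho .\tag{1.1}
$$
Here $D_t=\partial_t+u\cdot\nabla$, the quantity $k>0$ is a function of the specific entropy, and $G\ge0$ is the gravitational constant.

Smoothed particle hydrodynamics (SPH) was invented by Lucy [18] and by Gingold and Monaghan [11] to compute such flows. We study its variational form with adaptive smoothing lengths [19, 20, 24]. For a kernel $K$ we write $K_\lambda=\lambda^{-3}K(\cdot/\lambda)$, and we fix a smoothing kernel $W=\varphi*\varphi$. Given $N$ particles with masses $m_i$, positions $X_i$ and constant entropy variables $k_i$, the densities $\rho_i$ and smoothing lengths $h_i$ are determined by
$$
\rho_i=\sum_jm_jW_{h_i}(X_i-X_j),\qquad h_i=h\rho_i^{-1/3}.\tag{1.2}
$$
The particles move according to
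$$
\dot X_i=V_i,\qquad m_i\dot V_i=-\nabla_{X_i}U,\tag{1.3}
$$
where
$$
U=\sum_im_ie_i+\frac12\int\rho^h\Phi[\rho^h],\qquad e_i=\frac{k_i^\gamma\rho_i^{\gamma-1}}{\gamma-1},\qquad \rho^h=\sum_im_i\varphi_{h_i}(\cdot-X_i).\tag{1.4}
$$
The scheme has the following features.

- The parameter $h$ fixes the resolution. For equal masses $m$, the number of neighbours of a particle is proportional to $n=h^3/m$.
- The gradient in (1.3) also acts on the lengths $h_i$. The pressure force is that of Springel and Hernquist [24].
- Gravity is softened at the smoothing length, as in [20]. We symmetrize the pair potential by using the energy of the smoothed density $\rho^h$.
- No boundary condition is imposed. The lengths $h_i$ grow near the surface of the gas, and they can be macroscopic for stray particles.

The convergence theory we are aware of for gas dynamics concerns a single smoothing length. When this length is fixed, the particles converge to a regularized system [7, 9]. Convergence to the Euler equations was proved for $p=\rho^2/2$ by Oelschläger [21] and by Franz and Wendland [10]. Recently Gwiazda, Skrzeczkowski and Woźnicki [14] treated $p=\rho^\gamma$ with $\gamma\ge2$ on the torus, under an algebraic relation between $N$ and the smoothing length.

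Spatially varying smoothing lengths are listed as an open problem in [27]. For the adaptive scheme, Zhu, Hernquist and Li [26] argued from numerical tests and formal estimates that convergence requires the joint limit $n\to\infty$, $n/N\to0$.

Our main result, Theorem 3.1, is an error estimate for (1.2)–(1.4) that includes the free boundary and self-gravity. By Corollary 3.2, the conditions $n\to\infty$ and $n/N\to0$ are sufficient, even for randomly placed particles. To our knowledge, this is the first proof of convergence of adaptive SPH to the equations of gas dynamics. We do not treat shocks, artificial viscosity or time discretization. Our assumptions exclude B-spline kernels, whose Fourier transforms change sign; see [6] for the resulting instability.

We follow Bianchini's work on a vector-BGK model [1] in using relative entropy. There the approximating system has an implicitly defined entropy, which satisfies a minimum principle [2] but is available only near equilibrium. A relative entropy estimate is proved up to a stopping time, and interpolation then shows that this time is never reached.

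In our problem the implicit object is the energy $U$. Its minimum principle follows from an identity for the particle volumes $m_i/\rho_i$, in which the difference between two smoothing lengths contributes a term of good sign (Lemma 2.6). Differentiating this identity along the flow gives the cancellation needed for stability (Lemma 2.10). The gravitational part of the relative entropy has the wrong sign. Interpolation absorbs it while the error is small, and a continuation argument similar to that of [1] closes the proof.

The relative entropy method is due to Dafermos [5] and DiPerna [8]. We borrow several other devices: the convolution root of the kernel [10, 21], slowly varying length scales [15], and the stress-tensor estimate for modulated Coulomb energies [3, 23]. We continue the enthalpy by negative values into the vacuum, as in the energy-Casimir distance for steady stars [22].

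### 1.1. Plan of the paper

Section 2 contains the assumptions and the estimates that hold for a single configuration of particles. In Section 3 we state the main theorem, derive the relative entropy estimate and prove convergence.

## 2. The scheme, its formal limit, and intermediate results

Put $\alpha=1/(\gamma-1)$, $v_i=1/\rho_i$, $p_i=(k_i\rho_i)^\gamma$, $X_{ij}=X_i-X_j$ and $\mu=\sum_im_i\delta_{X_i}$.

**Assumptions 2.1 (kernel).** The function $\varphi\ge0$ is radial and $C^2$, with $\int\varphi=1$. Its radial derivative is negative wherever $y\ne0$ and $\varphi(y)>0$. Its derivatives of order at most two decay faster than any power. Moreover, one of the following holds:

- **(a)** $\hat\varphi>0$, and $\xi\otimes\nabla\hat\varphi/\hat\varphi$ is bounded together with each of its derivatives;
- **(b)** $\varphi(y)=\pi^{-3/2}e^{-|y|^2}$, so that $W$ is Gaussian.

An example of (a) is the Wendland function $\varphi=c(1-|y|)_+^5(1+5|y|)$. Its Fourier transform is positive [25]. Integration by parts gives $\hat\varphi=c'|\xi|^{-6}+O(|\xi|^{-7})$ with $c'>0$, and every derivative of $\hat\varphi$ is $O(|\xi|^{-7})$.

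**Assumptions 2.2 (solution).** There are functions $q,u,k\in C^2([0,T]\times\mathbb R^3)$, bounded with their derivatives up to order two, such that:

- $\inf k>0$, and $q\le-2$ for $|x|\ge R$;
- $\nabla q\neq0$ on $\{q=0\}$, which is the physical vacuum condition;
- in $\Omega(t)=\{q(t,\cdot)>0\}$, the velocity is $C^3$ in $x$ and $q^2|\nabla^3u|$ is uniformly bounded;
- the equations (1.1) hold in $\Omega(t)$, with total mass $M>0$ and

$$
\rho=\frac1k\Big(\frac{q_+}{\alpha+1}\Big)^{\alpha},\qquad p=\Big(\frac{q_+}{\alpha+1}\Big)^{\alpha+1}.\tag{2.1}
$$

Outside $\Omega(t)$, the functions $q,u,k$ are merely extensions. Examples are the Lane–Emden stars and the collapsing stars of [12] before the collapse time. For local existence theory with a physical vacuum see [4, 13, 16, 17]. We take the solution as given.

We suppose that $\sum_im_i=M$, that $\inf k\le k_i\le\sup k$, and that $h$ is small. The constants in $\lesssim$, $\approx$ and $O(\cdot)$, and those called $c$ or $C$, depend only on $\gamma$, $G$, $\varphi$ and the solution on $[0,T]$. In a sum over $i$, fields without an index are evaluated at $(t,X_i)$.

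Since $\rho$ is Hölder continuous with compact support, $\nabla\Phi$ is bounded and Lipschitz. Hence the residuals
$$
\mathcal R_1=D_tu+k\nabla q+\nabla\Phi,\qquad \mathcal R_2=D_tq+(\gamma-1)q\operatorname{div}u,\qquad \mathcal R_3=D_tk
$$
are bounded and Lipschitz in $x$. They vanish in $\Omega(t)$, so the physical vacuum condition gives
$$
|\mathcal R_1|+|\mathcal R_2|+|\mathcal R_3|\lesssim\min\{1,\operatorname{dist}(x,\Omega)\}\lesssim q_-:=\max\{-q,0\}.\tag{2.2}
$$

We next check that the scheme is well defined. The relations (1.2) are equivalent to
$$
\sum_jm_jW(X_{ij}/h_i)=h^3 .\tag{2.3}
$$
The kernel $W$ inherits the strict monotonicity of $\varphi$. Thus the left side is nondecreasing in $h_i$, with limits $W(0)\mu(\{X_i\})$ at zero and $W(0)M$ at infinity. Its derivative is positive wherever it exceeds the first limit.

We make the generic assumption that no group of particles has total mass exactly $h^3/W(0)$. A configuration is called *admissible* if every point carries less than this mass. On the open set of admissible configurations, (2.3) defines $h_i$ as a $C^2$ function. At the boundary of this set some $h_i$ tends to zero. Therefore (1.3) has a unique solution, which conserves $\frac12\sum m_i|V_i|^2+U$ and continues as long as the $V_i$ and $\rho_i$ stay bounded.

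Let $\mathcal T=\sum_iu(X_i)\cdot\nabla_{X_i}$ be the derivative obtained by moving all particles with the velocity $u$. Differentiating (2.3), we find
$$
d_i:=\mathcal T\log v_i=3\,\frac{\sum_jm_j\,(u(X_i)-u(X_j))\cdot\nabla W_{h_i}(X_{ij})}{\sum_jm_j\,X_{ij}\cdot\nabla W_{h_i}(X_{ij})},\qquad |d_i|\le3\|\nabla u\|_\infty .\tag{2.4}
$$
The bound holds because $W$ is radial and nonincreasing. We set $r_i=d_i-\operatorname{div}u(X_i)$.

The pressure force tested against $u$ equals $-\mathcal T\sum m_ie_i=\sum m_iv_ip_id_i$. Formally $r_i\to0$ and $\sum m_iv_i\delta_{X_i}\to dx$ in the gas, so this expression tends to $\int p\operatorname{div}u$, as required by (1.1). For stability we must show that both approximations produce errors *quadratic* in the distance to the solution.

### 2.1. Preliminary results

In the rest of Section 2, the time and an admissible configuration are fixed. Define $\delta$ by $\delta^{1+\alpha/3}=h$. This is the depth at which the smoothing length becomes comparable to the distance from the surface. Set
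$$
\begin{gathered}
L=\max\{q,\delta\},\qquad \bar v=k\Big(\frac L{\alpha+1}\Big)^{-\alpha},\qquad \ell=h\bar v^{1/3},\qquad \varepsilon=\frac\ell L,\\
P=L^{\alpha+1}\Big(1+\frac{\operatorname{dist}(x,\Omega)}\delta\Big)^{-4}.
\end{gathered}\tag{2.5}
$$
On $\{q\ge\delta\}$ we have $\bar v=1/\rho$ and $P\approx p$. Everywhere, $\varepsilon\approx(\delta/L)^{1+\alpha/3}\le1$ and $h\lesssim\ell\lesssim\min\{\delta,\varepsilon\}$. Let $\tau(x,y)=1+|x-y|/\ell(x)$.

**Lemma 2.3.** *If $F$ is one of $L,\bar v,\ell,\varepsilon,P$, then*
$$
\frac{F(x)}{F(y)}+\frac{F(y)}{F(x)}\lesssim\tau(x,y)^C,\qquad \Big|\log\frac{\bar v(x)}{\bar v(y)}\Big|\lesssim\varepsilon(x)\tau(x,y)^C .\tag{2.6}
$$
*Moreover,*
$$
\int P\varepsilon^2\,dx\lesssim h^2,\qquad \int PL^{-2}\,dx\lesssim1 .\tag{2.7}
$$

*Proof.* Since $L$ is Lipschitz, $|L(y)/L(x)-1|\lesssim\varepsilon(x)\tau$. If $L(y)\le L(x)/2$, this forces
$$\tau\gtrsim1/\varepsilon(x)\gtrsim L(x)/\delta\ge L(x)/L(y).$$
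These two facts give both inequalities of (2.6) for powers of $L$. The factor $k$ is Lipschitz and bounded below. The last factor of $P$ changes by at most a factor $C\tau^4$, because $\ell\lesssim\delta$. This proves (2.6).

On $\{q\ge\delta\}$ we have $P\varepsilon^2\approx h^2q^{\alpha/3-1}$ and $PL^{-2}=q^{\alpha-1}$. Both powers of $q$ are integrable on $\Omega$ by the physical vacuum condition. On the complement, $\int P\lesssim\delta^{\alpha+2}\le h^2$, which completes (2.7). ∎

By (2.6), each of $\tau(x,y)$ and $\tau(y,x)$ is bounded by a constant times a power of the other. We fix a large exponent $n_0$ and put
$$
\omega(x,y)=\ell(x)^{-3}\tau(x,y)^{-n_0}+\ell(y)^{-3}\tau(y,x)^{-n_0},\qquad \omega[\lambda](x)=\int\omega(x,y)\,d\lambda(y)
$$
for a measure or function $\lambda$. For $n_0$ large enough, $\omega[1]\lesssim1$ and $\omega[P]\lesssim P$.

If $K$ decays rapidly and $\min\{\ell(x),\ell(y)\}\lesssim s\lesssim\max\{\ell(x),\ell(y)\}$, then for any fixed $C$
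$$
\tau(x,y)^C\,|K_s(x-y)|\lesssim\omega(x,y).\tag{2.8}
$$
The same holds for the convolution of two such kernels. Next to such a kernel, the functions in (2.5) may therefore be evaluated at either point. We use this repeatedly.

**Lemma 2.4.**

1. *In a ball of radius $s$, the particles with $h_i\ge s$ have total mass $O(h^3)$.*
2. *For $\delta\le\lambda\le1$, the particles with $|q(X_i)|\le\lambda$ and $e_i\le\lambda$ have total mass $O(\lambda^{\alpha+1})$.*

*Proof.* Choose $c_0$ such that $W\ge c$ on $B(0,2c_0)$. By (2.3), a ball of radius $c_0s$ that contains a particle with $h_i\ge s$ has mass at most $h^3/c$. A finite covering gives (1).

In (2) we have $\rho_i\lesssim\lambda^\alpha$, so $h_i\ge s:=ch\lambda^{-\alpha/3}$, and $s\le\lambda$. The layer $\{|q|\le\lambda\}$ is covered by $O(\lambda/s^3)$ balls of radius $s$. Apply (1) to each of them. ∎

Let $b$ be a large constant, to be fixed in Lemma 2.7 in terms of $\gamma$ and the bounds on $k$. Define
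$$
\begin{aligned}
\mathcal G&=\{i:\ q(X_i)\ge2\delta,\ \ b^{-1}\le v_i/\bar v(X_i)\le b\},\\
\mathcal L&=\{i:\ q(X_i)\ge2\delta,\ \ v_i/\bar v(X_i)>b\}.
\end{aligned}
$$
The particles in $\mathcal G$ are called good. Those in its complement $\mathcal B$, which contains $\mathcal L$, are called bad. We put
$$
a_i=\frac{v_i}{\bar v(X_i)}-1,\qquad \sigma=\sum_{\mathcal G}m_iv_i\delta_{X_i},\qquad \nu=\sum_{\mathcal B}m_i\bar v(X_i)\delta_{X_i}.
$$
Particle quantities are integrated against $\sigma$ in the obvious way, for example $\int a^2d\sigma=\sum_{\mathcal G}m_iv_ia_i^2$.

By Lemma 2.4, $\sigma(B(x,\ell(x)))\lesssim\ell(x)^3$. Fubini's theorem then gives $\int F\,d\sigma\lesssim\int F\,dx$ for every positive $F$ whose values are comparable on each ball $B(x,\ell(x))$. In particular,
$$\omega[\sigma]\lesssim1,\qquad \omega[P\sigma]\lesssim P,\qquad \int P\varepsilon^2d\sigma\lesssim h^2.$$
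By the Cauchy–Schwarz inequality and the symmetry of $\omega$, for $F\ge0$,
$$
\int P\,\omega[F\lambda]^s\,d\lambda'\lesssim\int PF^s\,d\lambda,\qquad s=1,2,\quad \lambda,\lambda'\in\{dx,\sigma\}.\tag{2.9}
$$

To a specific volume $v$ we associate the bump
$$\beta(y,v)=h^{-3}\varphi\big(y/(hv^{1/3})\big)=v\,\varphi_{hv^{1/3}}(y).$$
It has integral $v$ and is *nondecreasing in $v$*. With $\dot\beta=v\partial_v\beta=-\frac13y\cdot\nabla\beta$, we have
$$
\beta(y,v)-\beta(y,v')=\log\frac v{v'}\int_0^1\dot\beta\big(y,v^s(v')^{1-s}\big)\,ds .\tag{2.10}
$$
Let $\beta_i=\beta(\cdot,v_i)$ for $i\in\mathcal G$, and $\beta_i=0$ for $i\in\mathcal B$. The function
$$\Psi=\sum_im_i\beta_i(\cdot-X_i)$$
is the fraction of space filled by good particles, and $0\le\Psi\lesssim1$.

With $w_i=V_i-u(X_i)$ and $\zeta_i=k_i-k(X_i)$, we measure the error by
$$
\begin{aligned}
\mathcal D={}&h^2+\sum_im_i(|w_i|^2+\zeta_i^2)+\int Pa^2\,d\sigma\\
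&+\int P(\Psi-1)^2dx+\sum_{\mathcal B}m_i(e_i+|q|+\delta).
\end{aligned}\tag{2.11}
$$
Put $Y=|\Psi-1|+\varepsilon+\omega[|a|\sigma]$. Since $P\bar v\lesssim L$, we have $\int P\,d\nu\lesssim\mathcal D$. Together with (2.7) and (2.9), this gives
$$
\int PY^2dx+\int P\,\omega[\nu]\,(dx+d\sigma)\lesssim\mathcal D .\tag{2.12}
$$
Finally, we split $\rho^h=\rho^h_{\mathcal G}+\rho^h_{\mathcal B}$ according to the type of particle, and set $\Psi_v=\sum_{\mathcal G}m_j\beta(\cdot-X_j,v)$.

**Lemma 2.5.** *If $b^{-1}\le v/\bar v(x)\le b$, then for all $z$*
$$
|\Psi_v(z)-1|\lesssim\tau(x,z)^C\big(|v/\bar v(x)-1|+Y(z)\big).
$$
*Moreover, $|\rho^h_{\mathcal G}-\rho|\lesssim PL^{-1}Y$ on $\mathbb R^3$.*

*Proof.* By (2.6), $|\log(v_j/\bar v(z))|\lesssim|a_j|+\varepsilon(z)\tau(z,X_j)^C$ for $j\in\mathcal G$. Hence (2.10) and (2.8) give
$$|\Psi_{\bar v(z)}(z)-\Psi(z)|\lesssim\varepsilon(z)+\omega[|a|\sigma](z).$$
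Now use (2.10) between $\bar v(z)$ and $v$. The widths that occur are within a factor $C\tau(x,z)^C$ of $\ell(z)$, so
$$|\Psi_v(z)-\Psi_{\bar v(z)}(z)|\lesssim\tau(x,z)^C|\log(v/\bar v(z))|.$$
Another use of (2.6) proves the first claim.

Since $\rho^h_{\mathcal G}=\sum_{\mathcal G}m_jv_j^{-1}\beta_j(\cdot-X_j)$, the same bounds give $|\bar v\rho^h_{\mathcal G}-1|\lesssim Y$. This is the second claim on $\{q\ge\delta\}$. On $\{q<\delta\}$ we have $Y\gtrsim1$ and $\ell\approx\delta$. There both densities are $O(P/L)$, by (2.8) and because the good particles lie in $\Omega$. ∎

### 2.2. The minimum principle and the relative entropy

The relative entropy without its gravitational part is
$$
H=\sum_im_i\Big(\frac{|w_i|^2}2+\frac{\zeta_i^2}2+e_i-k_iq\Big)+\int p\,dx .\tag{2.13}
$$
To prove that it is essentially nonnegative, we show that the particle volumes cannot overfill space.

A function $\psi\in C_c^2(\mathbb R^3)$ is called a *weight* if $|\nabla^j\psi|\lesssim PL^{-j}$ for $j=0,1,2$. By (2.6), a weight satisfies
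$$
\begin{aligned}
|\psi(z)-\psi(x)|&\lesssim(P\varepsilon)(x)\,\tau(x,z)^C,\\
|\psi(z)-\psi(x)-\nabla\psi(x)\cdot(z-x)|&\lesssim(P\varepsilon^2)(x)\,\tau(x,z)^C .
\end{aligned}\tag{2.14}
$$
Let $\psi_0=p\,\chi(q/\delta)$, where $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By Assumptions 2.2, both $\psi_0$ and $\psi_0\operatorname{div}u$ are weights.

**Lemma 2.6.** *For a weight $\psi$, put $\mathcal V[\psi]=\int\psi\,dx-\int\psi\,d\sigma$. Then $|\mathcal V[\psi]|\lesssim\mathcal D$. If $\psi\ge0$, then also*
$$
\mathcal V[\psi]\ge\frac12\int\psi(\Psi-1)^2dx+\frac b2\sum_{\mathcal L}m_i\psi\bar v-Ch\sqrt{\mathcal D}.
$$

*Proof.* Write $\psi_i=\psi(X_i)$, $\Psi^\psi=\sum m_i\psi_i\beta_i(\cdot-X_i)$ and $F^{*2}=F*F$. For $i\in\mathcal G$, equation (1.2) says that
$$
\sum_jm_j\beta_i^{*2}(X_{ij})=v_i .\tag{2.15}
$$
Since the bumps are even, $\int\Psi^\psi\Psi=\sum m_im_j\psi_i(\beta_i*\beta_j)(X_{ij})$. Multiply (2.15) by $m_i\psi_i$, sum, and symmetrize in $i,j$. We obtain
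$$
\int\psi\,d\sigma=\int\Psi^\psi\Psi\,dx+\mathcal J+\mathcal K,\tag{2.16}
$$
where the following sums run over all pairs of particles:
$$
\begin{aligned}
\mathcal J&=\frac12\sum m_im_j\psi_i\,(\beta_i-\beta_j)^{*2}(X_{ij}),\\
\mathcal K&=\frac14\sum m_im_j(\psi_i-\psi_j)\,(\beta_i^{*2}-\beta_j^{*2})(X_{ij}).
\end{aligned}
$$
Because $\beta$ is monotone in $v$, the function $\beta_i-\beta_j$ does not change sign. Its convolution square is therefore nonnegative, and **$\mathcal J\ge0$ whenever $\psi\ge0$**.

For a pair of good particles put $s_{ij}=\log(v_i/v_j)$. By (2.10),
$$
(\beta_i-\beta_j)^{*2}(X_{ij})=s_{ij}^2F_{ij},\qquad(\beta_i^{*2}-\beta_j^{*2})(X_{ij})=s_{ij}F'_{ij},\tag{2.17}
$$
where $F_{ij}$ and $F'_{ij}$ are averages of convolutions of $\beta$ and $\dot\beta$. Write $\tau=\tau(X_i,X_j)$. For any fixed $C$, (2.8) gives
$$\tau^C(|F_{ij}|+|F'_{ij}|)\lesssim v_iv_j\,\omega(X_i,X_j).$$
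Also $|s_{ij}|\lesssim|a_i|+|a_j|+\varepsilon(X_i)\tau^C$. Thus good pairs contribute at most $C\int P(a^2+\varepsilon^2)d\sigma$ to $|\mathcal J|$, and at most $C\int P\varepsilon(|a|+\varepsilon)d\sigma$ to $|\mathcal K|$.

Pairs of bad particles contribute nothing. Mixed pairs contribute at most $C\int P\omega[\nu]\,d\sigma$ to $|\mathcal J|$. For $i\in\mathcal G$, the Cauchy–Schwarz inequality and (2.15) give
$$\sum_{j\in\mathcal B}m_j\tau^C\beta_i^{*2}(X_{ij})\lesssim v_i\,\omega[\nu](X_i)^{1/2}.$$
So mixed pairs contribute at most $C\int P\varepsilon\,\omega[\nu]^{1/2}d\sigma$ to $|\mathcal K|$. Altogether,
$$
|\mathcal J|\lesssim\mathcal D,\qquad|\mathcal K|\lesssim h\sqrt{\mathcal D}.\tag{2.18}
$$

By (2.14) and the evenness of $\beta_i$,
$$
|\Psi^\psi-\psi\Psi|\lesssim P\varepsilon,\qquad\int(\Psi^\psi-\psi\Psi)\,dx=O(h^2).\tag{2.19}
$$
Hence $\int\psi\Psi=\int\psi\,d\sigma+O(h^2)$. Writing $\Psi=1+(\Psi-1)$, we also get $\int\Psi^\psi\Psi=\int\psi\Psi^2+O(h\sqrt{\mathcal D})$. Inserting these relations in (2.16) gives
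$$
\mathcal V[\psi]=\int\psi(\Psi-1)^2dx+\mathcal J+O(h\sqrt{\mathcal D}).\tag{2.20}
$$
This proves the first assertion.

Now let $\psi\ge0$. We repeat the argument, treating each $i\in\mathcal L$ as a good particle with the reduced volume $b\bar v(X_i)<v_i$. Denote the new objects by a tilde.

Lemma 2.4 still gives $\tilde\sigma(B(x,\ell(x)))\lesssim\ell(x)^3$. Moreover, $\tilde a$ is bounded, $0\le\tilde\sigma-\sigma\le b\nu$, and $0\le\tilde\Psi-\Psi\lesssim\min\{1,\omega[\nu]\}$. Therefore
$$\int P\big(\tilde a^2+\omega[\nu]\big)\,d\tilde\sigma+\int P(\tilde\Psi-1)^2dx\lesssim\mathcal D,$$
and (2.18), (2.19) remain valid.

Since the left side of (2.3) is monotone, (2.15) now holds with $\le$. Consequently (2.16) and (2.20) hold with $\ge$, and
$$\mathcal V[\psi]-b\sum_{\mathcal L}m_i\psi\bar v=\tilde{\mathcal V}[\psi]\ge-Ch\sqrt{\mathcal D}.$$
Averaging this inequality with (2.20) proves the second assertion. ∎

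**Lemma 2.7.** *There are constants $b$ and $C_0$ such that $\mathcal E:=H+C_0h^2\approx\mathcal D$. In addition,*
$$
\Big|\sum_im_i(e_i-k_iq)\operatorname{div}u+\int p\operatorname{div}u\,dx\Big|\lesssim\mathcal D .\tag{2.21}
$$

*Proof.* If $q(X_i)\ge2\delta$, put $s_i=kv_i/(k_i\bar v)$. By (2.1),
$$
g_i:=e_i-k_iq+pv_i=\frac{k_iq}{\alpha+1}\big(\alpha s_i^{-1/\alpha}-\alpha-1+s_i\big).
$$
On $\mathcal G$ this gives $g_i\approx q(s_i-1)^2$, and hence $g_i+\zeta_i^2\approx v_iPa_i^2+\zeta_i^2$.

For $F=1$ or $F=\operatorname{div}u$ we have
$$
\sum_im_i(e_i-k_iq)F+\int pF=\sum_{\mathcal G}m_ig_iF+\sum_{\mathcal B}m_i(e_i-k_iq)F+\mathcal V[\psi_0F]+O(h^2).
$$
The first part of Lemma 2.6 now gives (2.21) and $H\lesssim\mathcal D$.

For the lower bound, take $F=1$ and use the second part of Lemma 2.6. There are three kinds of bad particles.

- If $q\ge2\delta$ and $v_i<\bar v/b$, then $e_i\ge2k_iq$ for $b$ large. Thus $e_i-k_iq\gtrsim e_i+q$.
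- If $i\in\mathcal L$, then $e_i-k_iq+\frac b2p\bar v\ge e_i+q$ for $b$ large, because $p\bar v=kq/(\alpha+1)$.
- If $q<2\delta$, then $e_i-k_iq\gtrsim e_i+|q|+\delta$ unless $e_i+|q|\le C\delta$. By Lemma 2.4, the exceptional particles contribute $O(\delta^{\alpha+2})=O(h^2)$ to both $H$ and $\mathcal D$.

The first two items fix $b$. Finally, $\int P(\Psi-1)^2\lesssim\int\psi_0(\Psi-1)^2+h^2$ by (2.7). Thus $H\ge c\mathcal D-Ch\sqrt{\mathcal D}$, and Young's inequality finishes the proof. ∎

### 2.3. Quantifying the error in the discrete divergence

We set $\Lambda=1$ in case (a) of Assumptions 2.1, and $\Lambda=1+|\log\mathcal D|$ in case (b).

**Lemma 2.8.** *We have $\int Pr^2\,d\sigma\lesssim\mathcal D$.*

*Proof.* For $i\in\mathcal G$ let $A_i=-v_i\sum_jm_jX_{ij}\otimes\nabla W_{h_i}(X_{ij})$. Taylor expansion of $u$ in (2.4) gives
$$d_i\operatorname{tr}A_i=3\nabla u(X_i):A_i+O\big(\varepsilon(X_i)+\omega[\nu](X_i)\big).$$
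Since $d_i$ is bounded, it follows that $|r_i|\lesssim|A_i-I|+\varepsilon(X_i)+\omega[\nu](X_i)$.

Bad particles contribute $O(\omega[\nu](X_i))$ to $A_i$. For the good ones we use
$$y\otimes\nabla W=K*\varphi,\qquad K=2y\otimes\nabla\varphi+\varphi I,\qquad\int K=-I .$$
Their contribution equals $I-\big(K_{h_i}*(\Psi_{v_i}-1)\big)(X_i)$. Lemma 2.5 therefore yields
$$|r_i|\lesssim|a_i|+\big(\varepsilon+\omega[Y]+\omega[\nu]\big)(X_i).$$
As $r_i$ is bounded, $r_i^2\lesssim a_i^2+(\varepsilon^2+\omega[Y]^2+\omega[\nu])(X_i)$. We conclude by (2.9) and (2.12). ∎

**Lemma 2.9.** *The matrix field*
$$\Xi(z)=I+\sum_{\mathcal G}m_j\,(z-X_j)\otimes\nabla_y\beta(z-X_j,\bar v(z))$$
*satisfies $\int P|\Xi|^2dx\lesssim\Lambda^2\mathcal D$.*

*Proof.* Let $K=y\otimes\nabla\varphi$, so that $\hat K/\hat\varphi=-I-\xi\otimes\nabla\hat\varphi/\hat\varphi$. We claim that $K=S\varphi+K'$ with the following properties:

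- $S$ is a Fourier multiplier whose symbol, and each of its derivatives, is $O(\Lambda)$;
- $|K'(y)|\le C_je^{-\Lambda}(1+|y|)^{-j}$ for every $j$.

In case (a), take $K'=0$. In case (b), $\hat K/\hat\varphi$ is a quadratic polynomial. We obtain the symbol of $S$ by cutting it off smoothly between $|\xi|=4\sqrt\Lambda$ and $|\xi|=8\sqrt\Lambda$. The Gaussian decay of $\hat\varphi$ then gives the bound on $K'$.

Multiplication by the symbol has norm $O(\Lambda)$ on each Sobolev space $H^j$. By Plancherel's theorem and duality, $S$ has norm $O(\Lambda)$ on $L^2((1+|y|)^{-2j}dy)$.

Fix $x$, and put $v=\bar v(x)$ and $\lambda=v\sum_{\mathcal G}m_j\delta_{X_j}-dy$. On the ball $B_x=B(x,\ell(x))$ we may replace $\bar v(z)$ by $v$ in the definition of $\Xi$, with an error $O(\varepsilon(x))$. On this ball,
$$
\Xi=K_{\ell(x)}*\lambda+O(\varepsilon(x))=S_{\ell(x)}(\Psi_v-1)+O(\varepsilon(x)+e^{-\Lambda}),
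$$
where $S_{\ell(x)}$ is the rescaled multiplier. The weighted bound on $S$ with $j$ large, and Lemma 2.5, give
$$
\ell(x)^{-3}\int_{B_x}|\Xi|^2\lesssim\Lambda^2\omega[Y^2](x)+\varepsilon(x)^2+e^{-2\Lambda}.
$$
The last term is absent in case (a), and is at most $\mathcal D$ in case (b). Multiply by $P(x)$ and integrate in $x$. By (2.6), the left side controls $\int P|\Xi|^2$. The right side is $O(\Lambda^2\mathcal D)$ by (2.7), (2.9) and (2.12). ∎

Lemma 2.8 alone bounds a weighted mean of the $r_i$ only by $\sqrt{\mathcal D}$. The next lemma gives the required improvement.

**Lemma 2.10.** *The quantity $Z=\int\psi_0\,r\,d\sigma$ satisfies $|Z|\lesssim\Lambda\mathcal D$.*

*Proof.* Write $\psi=\psi_0$ and $\psi'=\psi\operatorname{div}u$. Identity (2.16) holds for every admissible configuration, every set $\mathcal G$ and all numbers $\psi_i$. We apply $\mathcal T$ to it, keeping $\mathcal G$ and the $\psi_i$ fixed:
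$$
\int\psi'\,d\sigma+Z=\mathcal T\!\int\Psi^\psi\Psi\,dx+\mathcal T\mathcal J+\mathcal T\mathcal K .\tag{2.22}
$$

*The pair terms.* We have $|\mathcal TX_{ij}|\lesssim|X_{ij}|$ and $|\mathcal T\log v_i|\lesssim1$. Hence $\mathcal TF_{ij}$ and $\mathcal TF'_{ij}$ obey the same bounds as $F_{ij}$ and $F'_{ij}$ in (2.17). Also
$$\mathcal Ts_{ij}=d_i-d_j=r_i-r_j+O(|X_{ij}|).$$
Thus good pairs contribute at most $C\int P(a^2+r^2+\varepsilon^2)d\sigma$ to $|\mathcal T\mathcal J|+|\mathcal T\mathcal K|$. Mixed pairs contribute at most $C\int P\omega[\nu]d\sigma$. Both quantities are $O(\mathcal D)$, by Lemma 2.8 and (2.12).

*The integral term.* For $i\in\mathcal G$ and $y=z-X_i$, put
$$
\theta_i(z)=\Big(u(z)-u(X_i)-\frac{d_i}3y\Big)\cdot\nabla\beta_i(y),\qquad\Theta=\sum_{\mathcal G}m_i\theta_i,\qquad\Theta^\psi=\sum_{\mathcal G}m_i\psi_i\theta_i .
$$
Then $\mathcal T\Psi=-u\cdot\nabla\Psi+\Theta$ and $\mathcal T\Psi^\psi=-u\cdot\nabla\Psi^\psi+\Theta^\psi$. Therefore
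$$
\mathcal T\!\int\Psi^\psi\Psi=\int\Psi^\psi\Psi\operatorname{div}u+\int\Theta^\psi\Psi+\int\Psi^\psi\Theta .\tag{2.23}
$$
With $F=\operatorname{div}u$ and $F_i=F(X_i)$, write
$$\psi_i(F-F_i)=(\psi'-\psi'_i)-F_i(\psi-\psi_i)-(\psi-\psi_i)(F-F_i).$$
Since $\beta_i$ is even and $F$ is Lipschitz, (2.14) gives
$$
\psi_i\int(F(z)-F_i)\,\beta_i(z-X_i)\,dz=O\big(v_i(P\varepsilon^2)(X_i)\big).\tag{2.24}
$$
So $\Psi^\psi\operatorname{div}u-\Psi^{\psi'}$ has integral $O(h^2)$, and it is pointwise $O(P\varepsilon)$. Using (2.16) and (2.18) for the weight $\psi'$, we obtain
$$\int\Psi^\psi\Psi\operatorname{div}u=\int\psi'\,d\sigma+O(\mathcal D).$$

Integration by parts gives $\int\theta_i=v_ir_i-\int(F-F_i)\beta_i(\cdot-X_i)$. By (2.24), $\int\Theta^\psi=Z+O(h^2)$.

Next, $\theta_i$ is an even function of $y$ up to an error $O(|y|^2|\nabla\beta_i|)$. Hence (2.14) gives $\int(\psi-\psi_i)\theta_i=O(v_i(P\varepsilon^2)(X_i))$, and so $\int\psi\Theta=Z+O(h^2)$ as well. Substituting these relations in (2.22) and (2.23), we find
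$$
Z=2Z+\int\Theta^\psi(\Psi-1)+\int(\Psi^\psi-\psi)\Theta+O(\mathcal D).
$$
Since $|\Theta^\psi-\psi\Theta|\lesssim P\varepsilon$ and $|\Psi^\psi-\psi|\lesssim PY$, it follows that
$$|Z|\lesssim\mathcal D+\int PY|\Theta|\,dx.$$

*The size of $\Theta$.* In $\theta_i(z)$, replace $u(z)-u(X_i)$ by $(y\cdot\nabla)u(z)$, then $d_i$ by $\operatorname{div}u(z)$, and finally $v_i$ by $\bar v(z)$. By (2.6) and (2.8),
$$
\Theta=\Big(\nabla u-\frac13(\operatorname{div}u)I\Big):(\Xi-I)+O\big(Y+\omega[|r|\sigma]\big).
$$
The first matrix is trace free, so $\Xi-I$ may be replaced by $\Xi$. Lemmas 2.8 and 2.9 give $\int P\Theta^2\lesssim\Lambda^2\mathcal D$. The Cauchy–Schwarz inequality and (2.12) conclude the proof. ∎

### 2.4. The gravitational energy

Let $\|\cdot\|_*$ be the norm dual to $W^{1,\infty}(\mathbb R^3)$. Put
$$f=\rho^h-\rho,\qquad \|f\|_{-1}^2=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy.$$
Up to a constant, $\|\cdot\|_{-1}$ is the norm of $\dot H^{-1}$. Since $\mathcal Th_i=h_id_i/3$, we have
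$$
\begin{gathered}
\mathcal T\rho^h=-\operatorname{div}(\rho^hu)+\operatorname{div}J,\qquad J=\sum_im_iJ_i,\\
J_i(z)=\Big(u(z)-u(X_i)-\frac{d_i}3(z-X_i)\Big)\varphi_{h_i}(z-X_i).
\end{gathered}\tag{2.25}
$$

**Lemma 2.11.** *Let $6/5\le\gamma<2$ and $\mathcal D\le1$. Then*
$$
\sum_im_i\min\{1,h_i^2\}+\|\mu-\rho\|_*^2+\|f\|_{-1}^2+\|J\|_{L^2}^2\lesssim\mathcal D,\tag{2.26}
$$
*and*
$$
\|f\|_{-1}^2\lesssim\mathcal D^{2/3}\big(\|\mu-\rho\|_*^2+h^2+\mathcal D^{2/\gamma}\big)^{1/3}+\mathcal D^{2/\gamma}.\tag{2.27}
$$

*Proof.* The particles outside $B(0,R)$ are bad and have $|q|\ge2$, so their mass is $O(\mathcal D)$. By Lemma 2.4, for $s\le1$ the particles in $B(0,R)$ with $h_i\ge s$ have mass $O(\min\{1,h^3/s^3\})$. Integrating in $s$ gives
$$\sum_im_i\min\{1,h_i\}^j\lesssim h^j+\mathcal D,\qquad j=1,2 .$$
Consequently $\|\rho^h-\mu\|_*\lesssim h+\mathcal D$ and $\int_{|x|>2R}\rho^h\lesssim\mathcal D$.

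For $j\in\mathbb Z$, let $F_j$ be the part of $\rho^h_{\mathcal B}$ due to particles with $2^j\le\rho_i<2^{j+1}$. Lemma 2.4 gives $F_j\lesssim2^j$. Therefore
$$
(\rho^h_{\mathcal B})^\gamma\le\gamma\sum_jF_j\Big(\sum_{j'\le j}F_{j'}\Big)^{\gamma-1}\lesssim\sum_j2^{j(\gamma-1)}F_j ,
$$
and so $\int(\rho^h_{\mathcal B})^\gamma\lesssim\sum_{\mathcal B}m_ie_i\le\mathcal D$.

Split $f=f_1+f_2$, with $f_1=(\rho^h_{\mathcal G}-\rho)\mathbf 1_{B(0,2R)}$. Since $\rho^h_{\mathcal G}\lesssim1$, the preceding bounds give $\|f_2\|_{L^1}+\|f_2\|_{L^\gamma}\lesssim\mathcal D^{1/\gamma}$. As $\gamma\ge6/5$, the Hölder and Hardy–Littlewood–Sobolev inequalities yield
$$\|f_2\|_{-1}\lesssim\|f_2\|_{L^{6/5}}\lesssim\mathcal D^{1/\gamma}.$$
Since $\alpha>1$, we have $P^2L^{-2}\lesssim P$. Lemma 2.5 then gives $\|f_1\|_{L^2}^2\lesssim\mathcal D$. These estimates prove the bounds on $\mu-\rho$ and $f$ in (2.26).

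The function $f_1$ is supported in a fixed ball, so its $\dot H^{-1}$ and $H^{-1}$ norms are equivalent. Interpolation and the embedding $H^3\subset W^{1,\infty}$ give
$$
\|f_1\|_{-1}\lesssim\|f_1\|_{L^2}^{2/3}\|f_1\|_{H^{-3}}^{1/3},\qquad\|f_1\|_{H^{-3}}\lesssim\|\mu-\rho\|_*+h+\mathcal D^{1/\gamma}.
$$
This proves (2.27).

By (2.8), the good part of $J$ is $O(\ell P/L)$. Its square is $O(P\varepsilon^2)$, which has integral $O(h^2)$. For a bad particle we use
$$|J_i(z)|\lesssim(h_i+|z-X_i|)^{-2}\lesssim(|\cdot|^{-2}*\varphi_{h_i})(z-X_i).$$
By the Hardy–Littlewood–Sobolev inequality, the bad part of $J$ has $L^2$ norm at most $C\|\rho^h_{\mathcal B}\|_{L^{6/5}}\lesssim\mathcal D^{1/\gamma}$. ∎

## 3. Relative entropy estimate for the adaptive scheme

We can now state the convergence theorem. Recall that $H$ is the quantity (2.13).

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold. Suppose that either $G=0$ and $\gamma>1$, or $G>0$ and $6/5\le\gamma<2$. There are constants $\eta_0,C>0$ and $\vartheta\in(0,1]$, independent of $N$, $h$ and the individual masses, with the following property.*

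*If the initial configuration is admissible and $|H(0)|+h^2\le\eta_0$, then the solution of (1.2)–(1.4) exists on $[0,T]$. Its error*
$$
\begin{aligned}
\operatorname{Err}(t)={}&\sum_im_i\Big(|V_i-u(t,X_i)|^2+|k_i-k(t,X_i)|^2+\big|\rho_i^{\frac{\gamma-1}2}-\rho(t,X_i)^{\frac{\gamma-1}2}\big|^2\Big)\\
&+\sum_im_i\min\{1,\operatorname{dist}(X_i,\Omega(t))\}+\|\rho^h(t)-\rho(t)\|_{L^1}^2
\end{aligned}
$$
*satisfies*
$$
\sup_{t\in[0,T]}\operatorname{Err}(t)\le C\big(|H(0)|+h^2\big)^\vartheta .
$$
*In case (a) one may take $\vartheta=1$. For the Gaussian kernel one may take $\vartheta=e^{-CT}$.*

The hypothesis on $H(0)$ holds for two standard ways of placing the particles.

**Corollary 3.2.** *In the setting of Theorem 3.1, let $V_i(0)=u(0,X_i(0))$ and $k_i=k(0,X_i(0))$.*

1. *Let $m_i=M/N$ and $h^3=nM/N$, and let the $X_i(0)$ be independent with law $\rho(0)/M$. If $n\to\infty$ and $n/N\to0$, then the solution exists on $[0,T]$ with probability tending to one, and $\sup_{[0,T]}\operatorname{Err}\to0$ in probability.*
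2. *Let $m_i$ and $X_i(0)$ be the masses and barycentres of $\rho(0)$ on the cubes of a grid of side $\Delta$, omitting cubes of zero mass. If $h$ and $\Delta/h$ are small, then*
$$\sup_{[0,T]}\operatorname{Err}\le C\big(h^2+\Delta^2/h^2\big)^\vartheta .$$

Theorem 3.1 rests on the following estimate, which holds while $\mathcal E=H+C_0h^2$ remains small.

**Theorem 3.3.** *Under the assumptions of Theorem 3.1 on the kernel, the solution and $\gamma$, there are $\eta\in(0,1)$ and $C>0$ with the following property. If the particle solution exists and satisfies $\mathcal E\le\eta$ on $[0,T^*)\subset[0,T]$, then $\mathcal E(t)\le C\mathcal E(0)^\vartheta$ on $[0,T^*)$.*

*Proof.* By Lemma 2.7, we may take $\eta$ so small that $\mathcal D\le1$. The gravitational part of the relative entropy is
$$
\begin{aligned}
H^G&=\frac12\int\rho^h\Phi[\rho^h]-\int\Phi\,d\mu+\frac12\int\rho\Phi\\
&=-\frac G2\|f\|_{-1}^2+\int\Phi\,d(\rho^h-\mu).
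\end{aligned}\tag{3.1}
$$
The sum $H+H^G$ equals the conserved energy of the particles plus
$$
-\sum_im_i\Big(V_i\cdot u-\frac{|u|^2}2+k_iq+\Phi-\frac{\zeta_i^2}2\Big)+\int p+\frac12\int\rho\Phi .
$$
We differentiate this expression using $\frac d{dt}F(t,X_i)=D_tF+w_i\cdot\nabla F$ and the identities
$$
\begin{gathered}
\sum_im_i\dot V_i\cdot u=-\mathcal TU,\qquad\mathcal Te_i=-(\gamma-1)e_id_i,\\
\frac d{dt}\int p=-(\gamma-1)\int p\operatorname{div}u,\qquad\frac12\frac d{dt}\int\rho\Phi=\int\rho\,\partial_t\Phi .
\end{gathered}
$$
The result is $\frac d{dt}(H+H^G)=I_1+I_2+I_3+I_4$, where
$$
\begin{aligned}
I_1&=-\sum_im_i\Big(w_i\cdot(w_i\cdot\nabla)u+\zeta_iw_i\cdot\nabla(q+k)+w_i\cdot\mathcal R_1+k_i\mathcal R_2+\zeta_i\mathcal R_3\Big),\\
I_2&=-(\gamma-1)\Big(\sum_im_i(e_i-k_iq)\operatorname{div}u+\int p\operatorname{div}u\Big),\\
I_3&=-(\gamma-1)\sum_im_ie_ir_i,\\
I_4&=\int\Phi[\rho^h]\,\mathcal T\rho^h-\int D_t\Phi\,d\mu+\int\rho\,\partial_t\Phi .
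\end{aligned}
$$

By (2.2), $|I_1|\lesssim\sum m_i(|w_i|^2+\zeta_i^2+q_-)\le\mathcal D$. By (2.21), $|I_2|\lesssim\mathcal D$.

We turn to $I_3$. Since $r_i$ is bounded, the bad particles contribute $O(\mathcal D)$. For the good particles, $(\gamma-1)e_i=p_iv_i$ and $|p_i-p(X_i)|\lesssim P(X_i)(|a_i|+|\zeta_i|)$. Lemmas 2.8 and 2.10 give
$$|I_3|\lesssim\mathcal D+|Z|+\int P(|a|+|\zeta|)\,|r|\,d\sigma\lesssim\Lambda\mathcal D .$$

The term $I_4$ vanishes if $G=0$, so suppose that $G>0$. The continuity equation gives $\int\rho u\cdot\nabla\Phi[f]=\int f\,\partial_t\Phi$. Together with (2.25), this yields
$$
I_4=\int D_t\Phi\,d(\rho^h-\mu)-\int J\cdot\nabla\Phi+\int fu\cdot\nabla\Phi[f]-\int J\cdot\nabla\Phi[f].
$$
We estimate these four integrals in order.

- Since $\alpha>1$, the density $\rho$ has Hölder continuous first derivatives. Hence $\Phi$ and $D_t\Phi$ are bounded in $W^{2,\infty}(\mathbb R^3)$. As $\varphi$ is even, the first integral is $O(\sum m_i\min\{1,h_i^2\})$.
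- Up to an error $O(|z-X_i|^2\varphi_{h_i})$, the field $J_i$ is odd about $X_i$. Thus $\int J_i\cdot\nabla\Phi=O(h_i^2)$. For $h_i\ge1$ we use instead $\|J_i\|_{L^2}\lesssim h_i^{-1/2}$ and $\nabla\Phi\in L^2$. The second integral therefore has the same bound as the first.
- With $E=\nabla\Phi[f]$, we have $4\pi GfE=\operatorname{div}(E\otimes E-\frac12|E|^2I)$. Integrating by parts, we see that the third integral is $O(\|f\|_{-1}^2)$.
- The last integral is $O(\|J\|_{L^2}\|f\|_{-1})$.

By (2.26), $|I_4|+|H^G|\lesssim\mathcal D$. In all cases we have shown that
$$
(H+H^G)(t)\lesssim\mathcal E(0)+\int_0^t\Lambda\mathcal E\,ds .\tag{3.2}
$$

When $G>0$, it remains to remove $H^G$ from the left side. If $D_tF=0$, then
$$\frac d{dt}\int F\,d(\mu-\rho)=\sum_im_iw_i\cdot\nabla F.$$
Transport by $u$ changes the $W^{1,\infty}$ norm by a bounded factor on $[0,T]$. By duality and (2.26) at time zero,
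$$
\|(\mu-\rho)(t)\|_*^2\lesssim\mathcal E(0)+\int_0^t\mathcal E\,ds .\tag{3.3}
$$
The potential $\Phi$ is subharmonic and $\varphi$ is radial, so the last integral in (3.1) is nonnegative. The interpolation bound (2.27) and Young's inequality then give
$$
H^G\ge-\frac14\mathcal E-C\mathcal E^{2/\gamma}-C\big(\|\mu-\rho\|_*^2+h^2\big).\tag{3.4}
$$
Since $2/\gamma>1$, we can choose $\eta$ so that $C\mathcal E^{2/\gamma}\le\mathcal E/4$. Combining (3.2)–(3.4) and $h^2\lesssim\mathcal E(0)$, we obtain
$$
\mathcal E(t)\le C\mathcal E(0)+C\int_0^t\Lambda\mathcal E\,ds .
$$
For $G=0$ this follows directly from (3.2).

In case (a), Gronwall's lemma gives the claim with $\vartheta=1$. In case (b) we have $\Lambda\lesssim1-\log\mathcal E$, and $s(1-\log s)$ is increasing on $(0,1]$. Comparison with the equation $y'=Cy(1-\log y)$ gives the claim with $\vartheta=e^{-CT}$. ∎

*Proof of Theorem 3.1.* The function $\mathcal E$ is continuous in time, and $\mathcal E(0)\lesssim\eta_0$. Choose $\eta_0$ so small that both $\mathcal E(0)$ and $C\mathcal E(0)^\vartheta$ are at most $\eta/2$. Let $T^*$ be the supremum of the times $t\le T$ such that the solution exists and satisfies $\mathcal E\le\eta$ on $[0,t]$.

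By Theorem 3.3, $\mathcal E\le\eta/2$ on $[0,T^*)$. By Lemma 2.7, the finitely many quantities $V_i$ and $\rho_i$ stay bounded on this interval. The solution therefore extends past $T^*$. If $T^*<T$, continuity of $\mathcal E$ contradicts the definition of $T^*$. Hence $T^*=T$, and
$$\mathcal D(t)\lesssim(|H(0)|+h^2)^\vartheta,\qquad t\in[0,T].$$

It remains to prove that $\operatorname{Err}\lesssim\mathcal D$. For the sums over particles, this follows from (2.11) and (2.2). By Lemma 2.5, (2.7) and (2.12),
$$\|\rho^h_{\mathcal G}-\rho\|_{L^1}^2\lesssim\int PL^{-2}\int PY^2\lesssim\mathcal D .$$
Finally, apply Lemma 2.4 with $\lambda=\mathcal D^{1/(\alpha+2)}\in[\delta,1]$. The bad particles with $e_i+|q|>\lambda$ have mass at most $\mathcal D/\lambda$. Hence
$$\|\rho^h_{\mathcal B}\|_{L^1}\lesssim\mathcal D/\lambda+\lambda^{\alpha+1}\lesssim\sqrt{\mathcal D},$$
which completes the proof. ∎

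*Proof of Corollary 3.2.* All quantities are taken at time zero. Since $H\ge-C_0h^2$ by Lemma 2.7, we need only upper bounds on $H$. The monotonicity in (2.3) shows that
$$
\rho_i>\lambda\quad\Longrightarrow\quad(W_s*\mu)(X_i)\ge\lambda,\qquad\text{where } s=h\lambda^{-1/3}.\tag{3.5}
$$

(1) For $n>W(0)$ the configuration is almost surely admissible. Condition on $X_1=x$. Then $\lambda^{-1}(W_s*\mu)(x)$ equals $W(0)/n$ plus a sum of independent variables with values in $[0,W(0)/n]$. The mean of this sum is at most $\kappa=(W_s*\rho)(x)/\lambda$.

Put $\kappa_0=1-W(0)/n$. If $\kappa<\kappa_0$, Chernoff's bound gives
$$
\mathbb P(\rho_1>\lambda\mid X_1=x)\le\Big(\frac\kappa{\kappa_0}e^{1-\kappa/\kappa_0}\Big)^{\kappa_0n/W(0)} .
$$
This tends to zero for each $\lambda>\rho(x)$, and it is at most $(C/\lambda)^{cn}$ for large $\lambda$. Integrate against $(\gamma-1)\lambda^{\gamma-2}d\lambda$ and then in $x$. Dominated convergence gives
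$$\limsup\mathbb E\sum_im_ie_i\le\alpha\int p.$$
On the other hand, $\mathbb E\sum m_ik_iq=\int\rho kq=(\alpha+1)\int p$. Hence $\limsup\mathbb EH\le0$, and so $\mathbb E|H|\to0$. The claim follows from Theorem 3.1.

(2) The barycentres are distinct and $m_i\lesssim\Delta^3$, so the configuration is admissible. For $\Delta\le s\le\ell(x)$ we claim that
$$
\bar v(x)\,(W_s*\mu)(x)\le1+C\varepsilon(x)^2+C\Delta^2/s^2 .\tag{3.6}
$$
Indeed, Taylor expansion of $W_s$ about the barycentres, together with (2.6), gives $\bar v\,|W_s*(\mu-\rho)|\lesssim\Delta^2/s^2$. If $q(x)\ge\delta$, then
$$\bar v(x)\,|\rho(y)-\rho(x)-\nabla\rho(x)\cdot(y-x)|\lesssim\varepsilon(x)^2\tau(x,y)^C.$$
This follows from Taylor's formula when $|y-x|\le cL(x)$, and otherwise from (2.6) and $\varepsilon\tau\gtrsim1$. Thus $\bar v\,W_s*\rho\le1+C\varepsilon^2$. If $q(x)<\delta$, the same bound holds because $\varepsilon(x)\approx1$. This proves (3.6).

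Apply (3.5) with $\lambda=\big(1+C'(\varepsilon^2+\Delta^2/h^2)\big)/\bar v$, evaluated at $X_i$. Then $s\le\ell(X_i)$ and $s\gtrsim(C')^{-1/3}h$. For $C'$ large and $\Delta/h$ small, (3.6) forces $\rho_i\le\lambda$. Since also $q(X_i)\ge-C\delta$, we deduce that
$$e_i-k_iq\le-\frac{kq}{\alpha+1}+CL\big(\varepsilon^2+\Delta^2/h^2\big).$$
Finally,
$$\sum_im_ikq=(\alpha+1)\int p+O(\Delta^2),\qquad\sum_im_iL\varepsilon^2\lesssim\int P\varepsilon^2\lesssim h^2.$$
Therefore $H\lesssim h^2+\Delta^2/h^2$, and Theorem 3.1 applies. ∎
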